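\documentclass[12pt]{article}
\usepackage{amsmath}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\R{\mathbf{R}}
\def\W{\mathcal{W}}
\def\E{\mathcal{E}}
\def\tO{\widetilde{\Omega}}
\def\diag{\mathrm{diag}\,}
\title{Pole-free solutions of higher order Painlev\'e~VI systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
We study the $n\times n$ isomonodromy system which generalizes
Painlev\'e VI, and prove a bound, uniform over all branches, for its
solutions without poles. For skew-symmetric solutions, which describe
semisimple Frobenius manifolds, and for every $n\geq 3$, we determine
which indecomposable Stokes matrices belong to solutions without poles.
Outside the resonant case we determine the solutions themselves.

2020 AMS Class.: 34M55, 34M56, 53D45. Keywords: Painlev\'e equations,
isomonodromic deformations, reflection groups, braid group.
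\end{abstract}

Let $\Omega$ be the set of points $u=(u_1,\ldots,u_n)\in\C^n$ with distinct
coordinates, and $\partial_k=\partial/\partial u_k$.
We consider the following system for an $n\times n$ matrix $V(u)$:
\begin{equation}\label{1}
\partial_kV=[V_k,V],\quad 1\leq k\leq n,
\end{equation}
where $V_k$ has zero diagonal, and
$$(V_k)_{ij}=\frac{\delta_{ik}-\delta_{jk}}{u_i-u_j}\,V_{ij},\quad i\neq j.$$
This system goes back to \cite{JMMS}. It is completely integrable, and the
eigenvalues and diagonal entries of $V$ are first integrals.
It is a form of the Schlesinger system with residues of rank one at the
finite poles, and for $n=3$ it reduces to the general Painlev\'e VI
equation \cite{Harnad}. Its skew-symmetric solutions are the ones that occur
in the theory of semisimple Frobenius manifolds \cite{Dub}.

All solutions are meromorphic on the universal covering $\tO$ of $\Omega$
\cite{Mal,Miwa}. We call a solution {\em pole-free} if it is holomorphic on
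$\tO$. We ask which solutions have this property.

Here are the closest earlier results.
\vspace{.1in}

Eremenko, Gabrielov and Hinkkanen \cite{EGH} classified the solutions of
Pain\-le\-v\'e VI that omit all four values $0,1,\infty,t$. The transcendental
ones are Picard's solutions with real parameters.
\vspace{.1in}

Chen, Kuo and Lin \cite{CKL} found the solutions without poles in an explicit
family for one Painlev\'e VI equation. Triangular Schlesinger systems
without poles are exhibited in \cite{DS}.
\vspace{.1in}

For the related $tt^*$ equations, positivity of the symmetrized Stokes matrix
is known to be sufficient for the absence of singularities, see
Hertling and Sabbah \cite{HS}.
\vspace{.1in}

We treat arbitrary $n$, and assume nothing but the absence of poles.
Theorem~1 says that a solution which is large at some point has a pole near
this point. Theorem~2 classifies the skew-symmetric pole-free solutions
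with $n\geq 3$ and an indecomposable Stokes matrix $S$. The matrices that occur
are exactly the real ones with $S+S^T\geq 0$. When $\det(S+S^T)\neq 0$, each
of them belongs to just one pole-free solution, up to signs: the solution whose
eigenvalues lie in $(-1/2,1/2)$. The main point is the necessity of these
conditions.

By a {\em cycle} of degree $m$ we mean a monomial
$$f(V)=V_{i_1i_2}V_{i_2i_3}\cdots V_{i_mi_1}$$
with distinct indices, $1\leq m\leq n$. The cycles generate the algebra of
polynomials invariant under conjugation by diagonal matrices, and this
conjugation preserves (\ref{1}). So we measure the size of $V$ by
$$N(V)=\max_f|f(V)|^{1/\deg f}.$$
For a skew-symmetric matrix, $N(V)=\max|V_{ij}|$.
We write $U=\diag(u_1,\ldots,u_n)$, and $E_k=\partial_kU$.
\vspace{.1in}

\noindent
{\bf Proposition 1.} {\em Let $u\in\Omega$, and let $W$ be a nilpotent matrix
with zero diagonal. If the derivatives of all cycles at $W$ in all the directions
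$[W_k,W]$ vanish, then $N(W)=0$.}
\vspace{.1in}

{\em Proof.} These derivatives, and the coefficients of the characteristic
polynomial, are polynomials in the cycles. So we may replace by zero every entry
of $W$ which is not a factor of a non-zero cycle. The directed graph with edges
$i\to j$ for $W_{ij}\neq 0$ is then a disjoint union of strongly connected
graphs. If $N(W)\neq 0$, one of them has at least two vertices. Passing to
the corresponding block, we assume that the graph is strongly connected and
$n\geq 2$.

Fix $k$ and put $\dot W=[W_k,W]$. The diagonal of $\dot W$ is zero.
If $i\neq j$ and $W_{ij}=0$, then $\dot W_{ij}=0$, as we see by differentiating
the cycle formed by the pair $(i,j)$ and a simple path from $j$ to $i$.
The numbers $\dot W_{ij}/W_{ij}$ attached to the edges have zero sum along every
closed path, so they have the form $b_j-b_i$. Thus
\begin{equation}\label{stat}
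[W_k+B,W]=0,\quad B=\diag(b_1,\ldots,b_n),
\end{equation}
where $B$ depends on $k$. For distinct $i,j,k$ this gives
$$\frac{u_i-u_j}{(u_k-u_i)(u_k-u_j)}\,W_{ik}W_{kj}=(b_j-b_i)W_{ij}.$$
So edges $i\to k\to j$ force an edge $i\to j$. Therefore all off-diagonal
entries of $W$ are non-zero, and then the $b_i$ with $i\neq k$ are distinct.

Take $k=1$. By (\ref{stat}) and the identity $[E_1,W]+[W_1,U]=0$, the matrices
$$X(z)=zE_1+W_1+B\quad\mbox{and}\quad Y(z)=zU+W$$
commute. A number $y\not\in\{b_2,\ldots,b_n\}$ is an eigenvalue of $X(z)$ if
and only if
$$z=z(y)=y-b_1-\sum_{i=2}^n\frac{(W_1)_{1i}(W_1)_{i1}}{y-b_i}.$$
The eigenspace is then spanned by the vector with first coordinate $1$ and other
coordinates $(W_1)_{i1}/(y-b_i)$. This is also an eigenvector of $Y(z(y))$.
We write its eigenvalue as $z(y)\lambda(y)$, where $\lambda$ is a rational
function.

The poles $\infty,b_2,\ldots,b_n$ of $z$ are simple, and at these points the
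eigenline tends to the $n$ coordinate axes. As $\lambda$ is an eigenvalue of
$U+W/z$, and $W$ has zero diagonal, $\lambda=u_i+O(z^{-2})$ at the $i$-th pole.
So $\lambda$ is not constant, and $z\,d\lambda$ is holomorphic at these points.
It is also holomorphic where $z\neq 0,\infty$. At a zero of $z$ of order $q$,
the function $z\lambda$ vanishes, because $W$ is nilpotent. So $\lambda$ has at
most a pole of order $q-1$, and $z\,d\lambda$ is holomorphic again.
We have obtained a non-zero holomorphic differential on the sphere, which is
impossible.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em For every compact set $K\subset\Omega$ there is a
constant $C$ with the following property. Let a solution $V$ of (\ref{1}) be
holomorphic in a polydisk of radius $\varepsilon$ centered at $u^0$ and
contained in $K$. If its eigenvalues and diagonal entries have moduli at most
$R$, then
$$N(V(u^0))\leq C(R+1/\varepsilon).$$
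In particular, if $V$ is pole-free, then $N(V)$ is bounded on the full
preimage in $\tO$ of every compact subset of $\Omega$.}
\vspace{.1in}

{\em Proof.} We use rescaling, in the manner of Zalcman \cite{Z}.
Suppose that $N(V(u^0))/(R+1/\varepsilon)\to\infty$ along a sequence of
solutions. Halving $\varepsilon$, we assume that they are holomorphic in the
closed polydisks. Let $d(u)$ be the distance to the boundary in the maximum norm.
Choose $u^*$ maximizing $d(u)N(V(u))$, and put $d^*=d(u^*)$, $N^*=N(V(u^*))$.
Then $N^*\geq N(V(u^0))$ and $d^*N^*\geq\varepsilon N(V(u^0))$, so
$$R/N^*\to 0,\quad d^*N^*\to\infty.$$
In the polydisk of radius $d^*/2$ about $u^*$ we have $N(V)\leq 2N^*$.
For a cycle $f$ of degree $m$, Cauchy's inequality gives at the point $u^*$
$$|\partial_kf(V)|\leq 2(2N^*)^m/d^*=o\left((N^*)^{m+1}\right).$$
Along a subsequence, $u^*$ converges to a point of $K$, and the cycles of
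$V(u^*)/N^*$ converge. Their limits are the cycles of some matrix $W$, since the
quotient map of an affine space by a torus is surjective.
Then $N(W)=1$, and $W$ is nilpotent with zero diagonal.
The right-hand side of (\ref{1}) is quadratic in $V$, so the last estimate shows
that $W$ satisfies the assumptions of Proposition 1. This is a contradiction.
\vspace{.1in}

From now on $V^T=-V$ and $n\geq 3$. The spectrum of $V$ is then symmetric
about $0$. We recall the linear problem attached to $V$ in
\cite[Lecture 5]{Dub}. Equation (\ref{1}) is the compatibility condition of
\begin{equation}\label{lin}
\phi'=-(\lambda-U)^{-1}\left(V+\frac12\right)\phi,\qquad
\partial_k\phi=\left(V_k+\frac{E_k(V+1/2)}{\lambda-u_k}\right)\phi,
\end{equation}
where the prime stands for $\partial/\partial\lambda$.
Let $H$ be the space of solutions of (\ref{lin}), defined for large positive
$\lambda$, and let $\Phi(\lambda,u):H\to\C^n$ be the evaluation map.
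Direct differentiation shows that
\begin{equation}\label{form}
(\phi,\chi)=\phi^T(\lambda-U)\chi
\end{equation}
is a constant, non-degenerate symmetric bilinear form on $H$, and that
\begin{equation}\label{euler}
\left(\lambda\frac{\partial}{\partial\lambda}+\sum_ku_k\partial_k\right)\Phi
=-\frac12\Phi.
\end{equation}

The exponents at $\lambda=u_i$ are $-1/2,0,\ldots,0$, and the residue is
diagonalizable. Join a large positive point to the points $u_i$ by
disjoint paths, numbered in their cyclic order. The monodromy along the $i$-th
loop is a reflection
$$s_ix=x-2(x,e_i)e_i,\quad (e_i,e_i)=1.$$
Here $e_i\in H$ is the solution which near $u_i$ is asymptotic to
$\pm(\lambda-u_i)^{-1/2}$ times the $i$-th coordinate vector. The matrix
$$G=\left((e_i,e_j)\right)$$
is called the {\em Gram matrix} of $V$. It does not change when the paths move
together with $u$. In terms of the Stokes matrix, $2G=S+S^T$; we will not need
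this interpretation. Both $G$ and $V$ are considered up to conjugation by
$\diag(\pm1,\ldots,\pm1)$. We say that $G$ is {\em indecomposable} if the $e_i$
cannot be divided into two non-empty mutually orthogonal sets.

Other systems of paths give the tuples obtained from $(e_1,\ldots,e_n)$ by
changes of signs, the braid moves
$$(e_i,e_{i+1})\mapsto(s_ie_{i+1},e_i),$$
and their inverses. Their Gram matrices form the {\em orbit} of $G$.
The moves preserve $\det G$ and indecomposability. Any chosen subset of the
vectors can be brought to the first places by moves which change only the
other vectors. The full twist of the first $m$ vectors replaces them, up to sign,
by $ce_1,\ldots,ce_m$, where $c=s_1\cdots s_m$.

We will use a known property of this product \cite{Carter}: if $e_1,\ldots,e_m$
are linearly independent, then
\begin{equation}\label{fix}
cx=x\quad\mbox{if and only if}\quad (x,e_1)=\ldots=(x,e_m)=0.
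\end{equation}
Indeed, $cx=x$ gives $s_1x-x=s_2\cdots s_mx-x$. The right-hand side is a
combination of $e_2,\ldots,e_m$, so $(x,e_1)=0$, and we continue by induction.

The monodromy at infinity has eigenvalues $-e^{2\pi i\mu}$, where $\mu$ runs
over the spectrum of $V$. It follows from (\ref{fix}) and the non-degeneracy of
(\ref{form}) that $\det G\neq 0$ exactly when $V$ has no eigenvalue in
$1/2+\Z$. The opposite case is called {\em resonant}.
\vspace{.1in}

\noindent
{\bf Proposition 2.} {\em If $V$ is pole-free and $G$ is indecomposable, then all
entries of all matrices in the orbit of $G$ belong to $[-1,1]$.}
\vspace{.1in}

{\em Proof.} Fix $u^0\in\Omega$ and a system of paths. Every matrix of the orbit
is the Gram matrix, computed with these paths, of a branch of $V$ at a point
obtained by permuting the coordinates of $u^0$. The Gram matrix depends
continuously on the value of $V$ at such a point. So the orbit is bounded, by
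Theorem 1.

Suppose that some entry is outside $[-1,1]$. After moves, it is $g=(e_1,e_2)$.
On the plane spanned by $e_1,e_2$, the product $s_1s_2$ has eigenvalues
$\zeta^{\pm1}$ with $\zeta+1/\zeta=4g^2-2$, so $|\zeta|\neq1$.
Some $e_j$ with $j\geq 3$ is not orthogonal to this plane. Hence the numbers
$((s_1s_2)^ke_i,e_j)$, $k\in\Z$, $i=1,2$, are unbounded. But they are entries of
matrices in the orbit.
\vspace{.1in}

\noindent
{\bf Proposition 3.} {\em Let $G$ be a symmetric matrix with unit diagonal.
If all entries of all matrices in its orbit belong to $[-1,1]$, then $G$ is
positive semi-definite.}
\vspace{.1in}

{\em Proof.} We argue by induction on the size $n$, the case $n\leq 2$ being
evident. The closure $\mathcal{K}$ of the orbit is compact and invariant under
the moves, and the determinant is constant on it. By the induction hypothesis,
all proper principal submatrices of the matrices in $\mathcal{K}$ are positive
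semi-definite. So it suffices to exclude the case $\det G<0$.

Let $D\geq 0$ be the least value of the principal minors of order $n-1$ on
$\mathcal{K}$. We may assume that $D$ is the leading minor of $G$ itself.
Regard $e_1,\ldots,e_n$ as a basis of $\R^n$ equipped with the form $G$.
Let $X$ be the span of $e_1,\ldots,e_{n-1}$, and $c=s_1\cdots s_{n-1}$.
By assumption,
\begin{equation}\label{bd}
|(c^ke_i,e_n)|\leq 1,\quad k\in\Z,\quad i<n.
\end{equation}

Suppose that $D=0$. Then $X=p^\perp$, where $p\in X$, $(p,p)=0$ and
$(p,e_n)\neq0$. By (\ref{fix}), the kernel of $c-1$ is $\R p$, so its image
is $X$. Write $p=cw-w$. From $(cw,cw)=(w,w)$ we get $(w,p)=0$, that is $w\in X$.
Now $c^kw=w+kp$, so $(c^kw,e_n)$ is unbounded, contrary to (\ref{bd}).

Suppose that $D>0$. Then $X$ is Euclidean, and $c$ has no non-zero fixed vector
in $X$. Define $x\in X$ by $(x,e_i)=0$ for $i<n-1$, and $(x,e_{n-1})=1$.
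Then $c^{-1}x=x-2e_{n-1}$. By (\ref{bd}), consecutive terms of the sequence
$$a_k=(c^kx,e_n)$$
differ by at most $2$. The arithmetic means of this sequence tend to $0$.
So $|a_k|\leq 1$ for some $k$, as otherwise all terms would have the same sign
and modulus greater than $1$. Replacing $e_i$ by $c^ke_i$ for $i<n$, we assume
that $|a_0|\leq1$. Let $D'$ be the principal minor obtained by omitting
$e_{n-1}$. The formula for the inverse of a bordered matrix gives
$$D'=(x,x)\det G+a_0^2D<D.$$
This contradicts the choice of $D$.
\vspace{.1in}

In the remaining arguments we need Grauert's theorem \cite[Ch. 10]{GR} in the
following form.
\vspace{.1in}

\noindent
{\bf Theorem A.} {\em Let $\E(v)$ be a holomorphic family of vector bundles on
the Riemann sphere, parametrized by a connected complex manifold. The dimension
of the space of sections of $\E(v)$ takes its least value outside a proper
analytic subset. Near a point where the least value is taken, every section
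extends to a holomorphic family of sections.}
\vspace{.1in}

Suppose that $G$ is real and positive definite. Then the real span of the $e_i$
is a Euclidean space, and its norm extends to a Hermitian norm $\|\cdot\|$ on $H$
preserved by the $s_i$. Moving the paths together with $u$, we obtain for every
$u\in\tO$ a flat bundle on $\C\backslash\{u_1,\ldots,u_n\}$ with fiber $H$.
We regard its holomorphic sections as multi-valued functions $P(\lambda)$ with
values in $H$. For sections $P,Q$, the functions $\|P\|$ and $(P,Q)$ are
single-valued, and $\|P\|$ is subharmonic.

Let $\W(u)$ be the space of sections which are bounded near the points $u_k$ and
have at most polynomial growth at infinity. Near infinity such a section has an
expansion
\begin{equation}\label{exp}
P(\lambda)=\sum_\beta p_\beta\lambda^\beta,\quad p_\beta\in H.
\end{equation}
The exponents $\beta$ are real, and by (\ref{fix}) they are not integers.
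The maximum principle gives:
\begin{equation}\label{mp}
\mbox{\em a non-zero element of $\W(u)$ has a positive exponent.}
\end{equation}
If $P,Q$ are bounded near $u_k$, then $(P,Q)$ and $(P,Q')$ are holomorphic
at $u_k$. Indeed, they are single-valued and $o(1/|\lambda-u_k|)$.
\vspace{.1in}

\noindent
{\bf Proposition 4.} {\em Every real positive definite matrix with unit diagonal
is the Gram matrix of exactly one solution whose eigenvalues belong to
$(-1/2,1/2)$. This solution is pole-free.}
\vspace{.1in}

{\em Proof.} Extend the flat bundle to a bundle $\E(u)$ on the sphere, by
declaring holomorphic the sections which are bounded near the $u_k$ and
$o(|\lambda|)$ near infinity. The determinant of a local frame vanishes to order
$1/2$ at each $u_k$. At infinity it grows like $\lambda^{n/2}$, because the $n$
exponents in $(0,1)$ are symmetric about $1/2$. So $\E(u)$ has degree $0$.
By (\ref{mp}), no non-zero section of $\E(u)$ vanishes at infinity. Hence $\E(u)$
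is trivial for every $u\in\tO$.

Let $P_1,\ldots,P_n$ be a basis of its sections. The matrix $((P_i,P_j))$ is
entire and $o(|\lambda|^2)$, so it is linear in $\lambda$. Its determinant has
simple zeros at $u_1,\ldots,u_n$. So there is a basis, unique up to signs, for
which this matrix equals $\lambda-U$. The matrix $((P_i,P_j'))$ is entire and
$o(|\lambda|)$, so it is constant. We write it as $V+1/2$; differentiating
$(P_i,P_j)$ shows that $V^T=-V$. Then $\Phi=(P_1,\ldots,P_n)^{-1}$ satisfies the
first equation (\ref{lin}), and has the required Gram matrix.
The eigenvalues of $V+1/2$ are the exponents in $(0,1)$.

Conversely, let $V$ be a solution with this Gram matrix and with eigenvalues in
$(-1/2,1/2)$. At every point to which it can be continued, the columns of
$\Phi^{-1}$ form a basis of sections of $\E(u)$, normalized as above by
(\ref{form}). So $V$ coincides, up to signs, with the matrix just constructed.
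This proves uniqueness, and existence follows by taking that matrix as the
initial value at one point.

By Theorem A, and since the $u_k$ are distinct, the normalized basis can be chosen
holomorphically near every point of $\tO$. So $V$ stays bounded when it is
continued along any path, and the continuation never stops.
\vspace{.1in}

We can now state the classification.
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em Let $n\geq 3$, and let $G$ be an indecomposable complex
symmetric $n\times n$ matrix with unit diagonal.

\noindent
a) There is a pole-free skew-symmetric solution of (\ref{1}) with Gram matrix $G$
if and only if $G$ is real and positive semi-definite.

\noindent
b) Let $\det G\neq 0$. A skew-symmetric solution $V$ with Gram matrix $G$ is
pole-free if and only if $G$ is real and positive definite, and all eigenvalues
of $V$ belong to $(-1/2,1/2)$. For each such $G$ there is exactly one pole-free
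solution, up to signs.}
\vspace{.1in}

Thus the non-resonant pole-free solutions with indecomposable Gram matrix form a
family with $n(n-1)/2$ real parameters, inside the family of all skew-symmetric
solutions, which has $n(n-1)/2$ complex parameters.
\vspace{.1in}

{\em Proof of Theorem 2.} Necessity in a) follows from Propositions 2 and 3.
For sufficiency, apply Proposition 4 to the matrices $(1-1/m)G+I/m$.
By Theorem 1, the resulting solutions are locally uniformly bounded on $\tO$.
A subsequence converges to a pole-free solution, and its Gram matrix is $G$.

In b), in view of a) and Proposition 4, only the location of the eigenvalues
remains to be proved. So let $V$ be pole-free, and let $G$ be real and positive
definite. The eigenvalues of $V$ are real, since the monodromy at infinity is
orthogonal, and they differ from $\pm1/2$. Suppose that they do not all belong
to $(-1/2,1/2)$. By symmetry, $V+1/2$ then has an eigenvalue
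$$-\alpha<0.$$
We will construct a non-zero holomorphic function on $\tO$, homogeneous of
negative degree, to which the maximum principle applies.

Every germ at infinity of the form (\ref{exp}) can be written as $\Phi^{-1}\xi$,
with a vector function $\xi$ meromorphic at infinity. Let $L$ be the space of
those germs for which $\xi(\infty)=0$. It does not depend on $u$, because the
coefficient in the second equation (\ref{lin}) is holomorphic at
$\lambda=\infty$. We have
\begin{equation}\label{der}
(\Phi^{-1}\xi)'=\Phi^{-1}\left(\xi'+(\lambda-U)^{-1}(V+1/2)\xi\right).
\end{equation}
Together with (\ref{form}), this gives for $P,Q\in L$
\begin{equation}\label{iso}
P'\in L,\qquad \lambda P'\in L,\qquad (P,Q')=O(\lambda^{-2}).
\end{equation}
The exponents of the elements of $L$ are bounded above, and $L$ contains every
germ whose exponents are all sufficiently negative. So, among germs with a given
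bound on the exponents, $L$ is defined by linear conditions on finitely many
coefficients. As $L$ is invariant under $\lambda\,d/d\lambda$, it contains each
term of each of its elements. The same is true of $\lambda L$.

By (\ref{der}), the operator $\lambda\,d/d\lambda$ acts on $\lambda L/L$ as
$V+1/2$. So there is a monomial
$$g=h\lambda^{-\alpha}\in\lambda L,\quad g\not\in L,\quad h\in H.$$
The function $\Phi g$ is holomorphic at infinity. Let $\psi(u)\neq 0$ be its
value there, and put $P_u=\Phi^{-1}\psi(u)$. The exponents of $\Phi^{-1}$ at
$u_k$ are $1/2$ and $0$, so
\begin{equation}\label{P}
P_u\in\W(u),\qquad P_u\neq 0,\qquad P_u-g\in L.
\end{equation}
By (\ref{mp}), there is $\beta>0$ such that the coefficient $p(u)$ of
$\lambda^\beta$ in $P_u$ does not vanish identically. It is a holomorphic
function $\tO\to H$. By (\ref{euler}), $\psi$ is homogeneous of degree
$-\alpha-1/2$, and $P_u(\lambda)$ is homogeneous of degree $-\alpha$ in
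$(\lambda,u)$. Hence
\begin{equation}\label{hom}
\|p(tu)\|=|t|^{-\alpha-\beta}\|p(u)\|,\quad t\in\C\backslash\{0\},
\end{equation}
where $tu$ is lifted to $\tO$ along any path from $1$ to $t$.
\vspace{.1in}

\noindent
{\bf Lemma 1.} {\em The function $p$ is bounded on the full preimage in $\tO$ of
every compact subset of $\Omega$.}
\vspace{.1in}

{\em Proof.} It is enough to consider a small closed polydisk. Fix $\rho$ larger
than all $|u_k|$ on it, and a system of paths from $\rho$, to be used on all
sheets. By Theorem 1, $V$ is bounded on the preimage, so the vectors
$\Phi(\rho,u)e_i$ are bounded. On each sheet the $e_i$ are unit vectors of the
same Euclidean space, and their Gram determinant is always $\det G$.
So the operators $\Phi(\rho,u)$ are bounded, and by (\ref{form}) so are their
inverses. By (\ref{lin}), $\Phi^{\pm1}$ are then bounded on the circle
$|\lambda|=\rho$. The vector $\psi$ is the mean value of $\Phi g$ over this
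circle, so $P_u$ is bounded on the circle. Cauchy's inequality completes the
proof.
\vspace{.1in}

Next we let two of the points $u_k$ collide; we label them $u_1,u_2$.
Let $\Delta=\Delta_1\times\ldots\times\Delta_n$, where $\Delta_1=\Delta_2$, and
the disks $\Delta_2,\ldots,\Delta_n$ have disjoint closures.
Let $\widetilde\Delta$ be a component of the preimage of $\Delta\cap\Omega$ in
$\tO$.
\vspace{.1in}

\noindent
{\bf Lemma 2.} {\em For all $v\in\Delta\cap\{u_1=u_2\}$ outside a proper analytic
subset, $p(u)$ stays bounded as the projection of $u\in\widetilde\Delta$ tends
to $v$.}
\vspace{.1in}

{\em Proof.} Choose the paths so that the first two run side by side until they
reach $\Delta_1$. The vectors $\pm e_3,\ldots,\pm e_n$, the plane $\Pi$ spanned by
$e_1,e_2$, and the non-trivial rotation $s_1s_2$ of $\Pi$ are the same for all
$u\in\widetilde\Delta$. As $u\to v$, our flat bundle becomes the flat bundle with
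singular points $v_2,\ldots,v_n$ and monodromy $s_1s_2,s_3,\ldots,s_n$.
Let $Z(v)$ be the space of its sections which are bounded near the $v_k$ and
belong to $L$ at infinity.

Suppose that $p(u)$ is unbounded along a sequence $u\to v$. Fix a large $\rho$, and
divide $P_u$ by $\max_{|\lambda|=\rho}\|P_u\|$; these maxima are unbounded.
By the maximum principle, the normalized sections have norm at most $1$ in
$|\lambda|\leq\rho$, and a common polynomial bound outside. By (\ref{P}), a
subsequence converges to a non-zero element of $Z(v)$. So it suffices to show that
$Z(v)=0$ outside a proper analytic subset.

The spaces $Z(v)$ are the spaces of sections of a holomorphic family of vector
bundles on the sphere. A local frame at $v_k$ consists of monomials
$x(\lambda-v_k)^\gamma$ with $0\leq\gamma<1$, and the frame at infinity is a fixed
system of generators of $L$. If our assertion fails, Theorem A gives a point $v$
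such that $Z(v)\neq0$, and every $P\in Z(v)$ extends to a holomorphic family.

For such a family, $\partial P/\partial v_k$ belongs to $L$ at infinity and is
bounded near $v_l$ for $l\neq k$, while $\partial P/\partial v_k+P'$ is bounded
near $v_k$. We apply the residue theorem to $(\partial P/\partial v_k,P')\,d\lambda$.
By (\ref{iso}) there is no residue at infinity, and we obtain
\begin{equation}\label{res}
\mathop{\mathrm{res}}_{\lambda=v_k}\,(P',P')=0,\qquad P\in Z(v),\quad 2\leq k\leq n.
\end{equation}
Near $v_k$ we have
$$P=a_0+\sum_{0<\gamma<1}a_\gamma(\lambda-v_k)^\gamma+O(|\lambda-v_k|),$$
and the residue in (\ref{res}) equals
$\sum\gamma(1-\gamma)(a_\gamma,a_{1-\gamma})$.

For $k\geq3$ the sum has the single term $\gamma=1/2$, and $a_{1/2}$ is a multiple
of $e_k$. So $a_{1/2}=0$, that is, $P'$ is bounded near $v_k$.

For $k=2$ the $a_\gamma$ are eigenvectors of $s_1s_2$ in the complex plane $\Pi$.
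If the angle of rotation is $\pi$, there is one term, and (\ref{res}) says that it
is isotropic. Otherwise there are two terms. They lie on the two isotropic lines
of $\Pi$, and (\ref{res}) says that one of them vanishes. In both cases
$$P=a_0+a(\lambda-v_2)^\gamma+O(|\lambda-v_2|),\quad
a\in\Pi,\quad (a,a)=0,\quad 0<\gamma<1.$$

Now choose a non-zero $P\in Z(v)$ whose highest exponent at infinity is as small
as possible, and put
$$Q=(\lambda-v_2)P'-\gamma P.$$
By (\ref{iso}) and the boundedness of $P'$ near $v_3,\ldots,v_n$, we have
$Q\in Z(v)$. So $Q'$ too is bounded near $v_3,\ldots,v_n$. It is bounded near
$v_2$ by the choice of $\gamma$. Hence $Q'\in Z(v)$. Its exponents at infinity are
smaller than the highest exponent of $P$, so $Q'=0$. As $0$ is not an exponent at
infinity, $Q=0$. Therefore
$$P=a(\lambda-v_2)^\gamma,\quad a\neq0.$$
This function does not branch at $v_3,\ldots,v_n$, so $a$ is orthogonal to
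$e_3,\ldots,e_n$. These vectors are real, so they are orthogonal to $\bar a$ as
well. As $a$ is isotropic, $a$ and $\bar a$ span $\Pi$. Thus $G$ is decomposable,
contrary to our assumption. This proves the lemma.
\vspace{.1in}

Fix $b\in\Omega$, and consider the lines $u(t)=a+tb$, $t\in\C$. Such a line meets
each hyperplane $u_i=u_j$ at one point $u(t_{ij})$. Countably many polydisks
$\Delta$ cover the points at which exactly two coordinates coincide, and each of
them has countably many components $\widetilde\Delta$. So for almost every $a$,
the $t_{ij}$ are distinct, the points $u(t_{ij})$ avoid all the exceptional sets
of Lemma 2, and $p$ does not vanish identically over the line. We fix such an $a$,
and put
$$M(t)=\sup\{\|p(u)\|:\; u\in\tO\ \mbox{lies over}\ u(t)\},\quad t\neq t_{ij}.$$
By Lemma 1 the branches of $p$ form a locally bounded family, so $M$ is continuous
and subharmonic.

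On the universal covering of a small punctured disk about $t_{ij}$, each branch of
$p$ is bounded, by Lemmas 1 and 2. This covering is a half-plane, so the branch
is bounded by its supremum on the boundary line. That supremum does not exceed the
maximum of $M$ on the boundary circle. Hence $M$ is bounded near every $t_{ij}$,
and extends to a subharmonic function in $\C$.

Finally, $u(t)=t(b+a/t)$, so (\ref{hom}) and Lemma 1 give
$$M(t)=O(|t|^{-\alpha-\beta})\to0,\quad t\to\infty.$$
By the maximum principle $M\equiv0$, which contradicts the choice of the line.
Theorem 2 is proved.
\vspace{.1in}

{\bf Remarks.}
\vspace{.1in}

1. For $n=3$, the skew-symmetric system with eigenvalues $0,\pm\mu$ reduces to
Painlev\'e VI with parameters $((2\mu-1)^2/2,0,0,1/2)$ \cite{DM}. Picard's equation
is the resonant case $\mu=1/2$. Picard's solutions with real parameters, which
appear in \cite{EGH}, correspond to real semi-definite matrices $G$ of rank two
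\cite{Mazz}. So they belong to the boundary of the family in Theorem 2b).
\vspace{.1in}

2. A semisimple Frobenius manifold of charge $d$ gives a solution with eigenvalue
$-d/2$ \cite{Dub}. Under the assumptions of Theorem 2b), this solution has poles
unless $-1<d<1$. If it is pole-free and $S$ has integer entries, then the $s_i$
generate a Weyl group of type $A$, $D$ or $E$. By Theorem 2a), the quantum
cohomology of every projective space of dimension at least $2$ has poles, since
its Stokes matrix consists of binomial coefficients \cite{Guz}.
\vspace{.1in}

3. If a solution of the Schlesinger system has residues $A_i=x_iy_i^T$ of rank one
at the finite poles, then the matrix $(-y_i^Tx_j)$ satisfies (\ref{1}), after a
suitable normalization of $x_i,y_i$ \cite{Harnad}. Its cycles are, up to sign,
traces of products of the $A_i$. So Theorem 1 applies, and the monodromy character
of a pole-free solution has bounded orbit under the pure braid group. After adding
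scalars to the residues, this includes all $2\times2$ systems.

The estimate of Theorem 1 fails for residues of higher rank. Take only two non-zero
finite residues,
$$A_1=\left(\begin{array}{ccc}0&m&0\\0&0&m\\0&0&0\end{array}\right),\quad
A_2=\left(\begin{array}{ccc}0&0&0\\m&0&0\\0&-m&0\end{array}\right).$$
The solution with these initial values is constant up to conjugation and has no
poles. The matrices $A_1$, $A_2$, $A_1+A_2$ are nilpotent, while the trace of
$A_1^2A_2^2$ is $-m^4$.
\vspace{.1in}

4. Proposition 4 is a version of the classical vanishing argument for unitary
bundles. Proposition 3 is related to the results on finite braid orbits of
reflections in \cite{DM,Michel}, and for $n=3$ to the description of bounded orbits
in \cite{CL}. The idea of differentiating a section along an isomonodromic
deformation, used in Lemma 2, is close to arguments in \cite{Heu,LL}.
\vspace{.1in}

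5. Two questions are not settled here. When $\det G=0$, a solution need not be
determined by $G$ and its spectrum, and Theorem 2a) does not say which of the
solutions with a given $G$ are pole-free. For solutions that are not
skew-symmetric we have the bound of Theorem 1, but no classification.

\end{document}
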